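# Gray Codes Defined by Shallow Decision Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many symbols of a word must be read to compute its successor in a Gray code. Fredman conjectured in 1978 that, for binary words of length $n$, all $n$ bits are needed. We disprove this with cyclic Gray codes that read at most $(5/8+o(1))n$ symbols over every alphabet of even size. This also disproves Raskin's conjecture that binary counters without redundancy read $n-o(n)$ bits. For alphabets of odd size $q$ we determine the answer up to an additive constant: it is $\log_q n+O(1)$.

## 1 Introduction

A Gray code lists all words of length $n$ so that consecutive words differ in one position. As a counter it wastes no space and writes as little as possible. Finding the position to be changed, however, can be expensive. In the binary reflected code this position depends on the parity of the whole word, so all $n$ bits are read in every step.

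Fredman [12] introduced *decision assignment trees* to measure this cost. He proved a logarithmic lower bound and conjectured that every binary Gray code has to read all $n$ bits in some step; see [4], where the conjecture is recorded as open. Later work relaxed the definition. With one redundant bit and constantly many writes, $\log_2 n+O(1)$ reads suffice [17]. Without redundancy, Brodal et al. [6] obtained $n-1$ reads with three writes. Raskin [18] proved that half of the bits must be read, however many are written, and conjectured that the truth is $n-o(n)$. Chakraborty et al. [7] showed that over alphabets of odd size $O(\log n)$ reads and two writes suffice. The recent Gray codes of Amarilli et al. [1] have constant delay, but store a head position and a state next to the word.

In this paper we keep the original requirements: every word is listed, one symbol is written per step, and nothing else is stored. We construct

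- cyclic Gray codes that read $(5/8+o(1))n$ symbols, for every alphabet of even size, and
- cyclic Gray codes that read $\log_q n+O(1)$ symbols, for every alphabet of odd size $q$.

The first result refutes the conjectures of Fredman and Raskin. It does not determine the optimal constant, which for binary words now lies between $1/2$ and $5/8$. The second is optimal up to the additive constant, even among counters that may write many symbols. Table 1 compares these bounds with earlier ones.

Our topic is suggested by the work of Creignou, Durand and Vollmer [9] on enumeration by weak circuits. To separate their classes they *serialize* an expensive computation, in the sense of [15]: the current solution selects a cheap slice of the computation, and an auxiliary memory carries the intermediate result. Our construction resembles this, with a short prefix of the word as the selector and the rest of the word as the memory. A similar clock appears in [7], where each step changes both the clock and the memory. We show that the two changes can be interleaved, one symbol at a time, without omitting any word.

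For even alphabets there is a second obstacle. A cycle through all words is an odd permutation, whereas slices that read few symbols are even [18]. We build one odd slice from a geometric problem, the separation of two planar point sets by a line.

Section 2 fixes the model and Section 3 develops serialization with one write. Section 4 contains the codes with logarithmically many reads, and Section 5 treats even alphabets. We close with open questions.

## 2 Preliminaries

We fix $q\ge2$ and $\Sigma=\{0,\dots,q-1\}$. Constants may depend on $q$. Two words of equal length are *adjacent* if they differ in exactly one position. A permutation is *cyclic* if it consists of a single cycle. A *cyclic Gray code* is a cyclic permutation of $\Sigma^n$ that maps each word to an adjacent one. Such codes exist for all $n\ge1$ [16].

A *decision assignment tree* is a $q$-ary decision tree whose inner nodes read a position of the input and whose leaves assign fixed symbols to some positions. Let $g_q(n)$ be the least depth of such a tree that has one assignment per leaf and computes a cyclic Gray code on $\Sigma^n$. The following lower bounds are known.

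**Proposition 1** ([11, 12, 18]). *A decision assignment tree that computes a cyclic permutation of $\Sigma^n$ has depth greater than $\log_q n$. For $q=2$ its depth is at least $\lfloor n/2\rfloor$.*

For the first bound, note that every position is assigned at some leaf, and by injectivity it is read on the way to that leaf. A tree of depth $d$ has fewer than $q^d$ inner nodes.

A *swap* is a permutation of $\Sigma^N$ that exchanges two given symbols at a given position, provided that some other positions, the *controls*, carry prescribed symbols. A *gate* is a swap with at most three controls. The transpositions along the edges of a connected graph generate all permutations of its vertices. Hence a permutation that reads and changes at most four positions is a product of $O(1)$ gates.

A *subcube* of $\{0,1\}^m$ is obtained by fixing some variables. Its *dimension* is the number of free variables. We write $[P]$ for the truth value of a statement $P$.

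## 3 Serialization with One Write

### 3.1 Routings

To execute one slice of a computation we use three additional bits.

**Definition 2** [routing]. A *routing* of a permutation $\psi$ of $\Sigma^N$ is a partition of $\{0,1\}^3\times\Sigma^N$ into directed paths, one for each $x\in\Sigma^N$, such that

- the path of $x$ leads from $(000,x)$ to $(001,\psi(x))$,
- consecutive words on a path are adjacent.

The routing has *cost* $d$ if, for each $u\in\{0,1\}^3\setminus\{001\}$, a decision tree of depth at most $d$ on $x$ determines the assignment that turns $(u,x)$ into the next word on its path.

**Lemma 3.** *The identity has a routing of cost $0$. A swap with $k$ controls has a routing of cost $k+1$.*

*Proof.* For a fixed point $x$, keep $x$ unchanged and let the three bits run through
$$000,\ 100,\ 110,\ 010,\ 011,\ 111,\ 101,\ 001. \tag{1}$$
Suppose that the swap exchanges $x$ and $y$, where $x$ has the smaller symbol. Use the paths
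$$(000,x),(100,x),(100,y),(101,y),(001,y)$$
and
$$(000,y),(010,y),(011,y),(111,y),(110,y),(110,x),(010,x),(011,x),(111,x),(101,x),(001,x).$$
Together they cover $\{0,1\}^3\times\{x,y\}$ exactly once. The next step is determined by the controls and the exchanged position. ∎

The next lemma will supply the odd slice. For $z\in\{0,1\}^c$, let $z^{\mathrm e}$ and $z^{\mathrm o}$ arise from $z$ by appending one bit so that the number of ones becomes even and odd, respectively.

**Lemma 4.** *For each $x\in\Sigma^{N-c-1}$ let $\varphi_x$ be a permutation of $\{0,1\}^c$ such that every $z$ is fixed or mapped to an adjacent word. Suppose that for each $z$ the map $x\mapsto\varphi_x(z)$ has a decision tree of depth $d$. Let $\psi$ map $(z^{\mathrm e},x)$ to $(\varphi_x(z)^{\mathrm e},x)$ and fix all other words of $\Sigma^N$. Then $\psi$ has a routing of cost $c+1+d$.*

*Proof.* If the first $c+1$ symbols are not all binary, use (1). Otherwise put $t=\varphi_x(z)$. The words $z^{\mathrm e}$ and $t^{\mathrm o}$ are adjacent, whether or not $t=z$. Omitting $x$, which never changes, we use the paths
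$$(000,z^{\mathrm e}),(100,z^{\mathrm e}),(100,t^{\mathrm o}),(110,t^{\mathrm o}),(111,t^{\mathrm o}),(011,t^{\mathrm o}),(011,t^{\mathrm e}),(001,t^{\mathrm e})$$
and
$$(000,z^{\mathrm o}),(010,z^{\mathrm o}),(010,z^{\mathrm e}),(110,z^{\mathrm e}),(111,z^{\mathrm e}),(101,z^{\mathrm e}),(101,z^{\mathrm o}),(001,z^{\mathrm o}).$$
Each three-bit word occurs here once with each parity. Since $\varphi_x$ is a bijection, the paths form a partition as $z$ varies. Only the step from $(100,z^{\mathrm e})$ reads $x$. ∎

### 3.2 The Clock

**Theorem 5.** *Let $\psi_1,\dots,\psi_s$ be permutations of $\Sigma^N$ with routings of cost $d$, and let $\ell\ge4$ satisfy $q^{\ell-3}\ge s$. There is a decision assignment tree of depth $\ell+d$, with one assignment per leaf, that computes a permutation of $\Sigma^{\ell+N}$ whose cycles correspond bijectively to those of $\psi_s\circ\dots\circ\psi_1$. In particular, if this product is cyclic, then $g_q(\ell+N)\le\ell+d$.*

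*Proof.* We first extend (1) to a path through all of $\Sigma^3$. For $q\ge3$ put $\Sigma'=\Sigma\setminus\{0,1\}$. The remaining words form the sets
$$\{0,1\}^2\times\Sigma',\qquad \{0,1\}\times\Sigma'\times\Sigma,\qquad \Sigma'\times\Sigma^2 .$$
Each is a product of complete graphs, so the usual reflected order traverses it from any starting word. We traverse them in turn, entering them by setting the third, the second and the first symbol to $2$. Let $e$ be the last word of the resulting path. For $q=2$ we have $e=001$.

Let $K=q^{\ell-3}$ and let $h_0,\dots,h_{K-1}$ be a cyclic Gray code on $\Sigma^{\ell-3}$. We call the first $\ell$ symbols of a word its *clock*. In *phase* $j$ the clock is $(h_j,u+je)$, where $u$ runs through the path above and addition is componentwise modulo $q$. Phase $j$ ends at $(h_j,(j+1)e)$, which is adjacent to the start of the next phase. This includes the last phase, because $Ke=0$. So the clock runs through a cyclic Gray code on $\Sigma^\ell$.

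Pad the sequence $\psi_1,\dots,\psi_s$ with identities to length $K$. While $u$ ranges over $\{0,1\}^3$ in phase $j$, follow the routing of $\psi_{j+1}$. In all other steps, advance the clock and leave the other $N$ symbols unchanged.

This partitions $\Sigma^{\ell+N}$ into paths, each starting at a word $(h_0,000,x)$. The successor of the last word of this path is $(h_0,000,\psi_s\circ\dots\circ\psi_1(x))$, which gives the correspondence of cycles. Each step reads the clock and at most $d$ further symbols, and changes one symbol. ∎

As an example, adding $1$ to an $N$-bit number is a product of $N$ swaps. Theorem 5 turns these into a binary Gray code with a clock of $O(\log N)$ bits. Its successor function has circuits of polynomial size and constant depth. The parity obstruction that [9] exhibits for the reflected code therefore does not apply to all Gray codes.

## 4 Codes with Logarithmically Many Reads

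### 4.1 Alphabets of Odd Size

By Theorem 5 we need a cyclic permutation made of linearly many gates. We combine known techniques from reversible computation: ripple-carry addition in place [10], incrementing with a borrowed register [14], and conjunctions with borrowed symbols [2, 19].

**Lemma 6.** *Let $q$ be odd and $k\ge1$. Some cyclic permutation of $\Sigma^{2k+1}$ is a product of $O(k)$ gates.*

*Proof.* Write a word as $(c,A,B)$, where $c$ is a symbol and $A,B$ are numbers modulo $q^k$. Their digits are $a_1,\dots,a_k$ and $b_1,\dots,b_k$, least significant first. Arithmetic on single symbols is modulo $q$. Each operation below consists of $O(k)$ permutations of at most three positions.

*Addition.* The *carry* of $(\gamma,a,b)\in\{0,1\}\times\Sigma^2$ is $\lfloor(\gamma+a+b)/q\rfloor$, computed in the integers. Exactly $q(q+1)/2+q(q-1)/2=q^2$ of these triples have carry $0$, and the other $q^2$ have carry $1$. So there is a permutation $\mu$ of $\Sigma^3$ such that

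- for $\gamma\le1$, the middle symbol of $\mu(\gamma,a,b)$ is the carry,
- for $\gamma\ge2$, we have $\mu(\gamma,a,b)=(a,\gamma,b)$.

Let $\nu$ map $\mu(\gamma,a,b)$ to $(\gamma,a,\gamma+a+b)$ if $\gamma\le1$, and to $(\gamma,a,b)$ otherwise. Put $a_0=c$. Apply $\mu$ to the positions $(a_{i-1},a_i,b_i)$ for $i=1,\dots,k$, and then apply $\nu$ to them for $i=k,\dots,1$. The first pass propagates the carries. The second restores $c$ and $A$ and writes the digits of the sum. The result is that $A+c$ is added to $B$ if $c\le1$, and nothing happens otherwise.

Now perform this addition, exchange the values $0$ and $1$ of $c$, perform the inverse of the addition, and exchange again. This operation $E$ adds $\varepsilon(c)$ to $B$, where $\varepsilon(0)=-1$, $\varepsilon(1)=1$, and $\varepsilon(c)=0$ otherwise.

*Zero test.* Let $U$ be the following sequence:

- for $i=k,\dots,2$, subtract $[a_i=0]\,b_{i-1}$ from $b_i$;
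- add $[a_1=0]$ to $b_1$;
- for $i=2,\dots,k$, add $[a_i=0]\,b_{i-1}$ to $b_i$.

By induction on $i$, it adds $[a_1=\dots=a_i=0]$ to $b_i$. Subtract $b_k$ from $c$, apply $U$, add $b_k$ to $c$, and apply $U^{-1}$. This operation $T$ adds $[A=0]$ to $c$ and restores $B$.

*The cyclic permutation.* The sequence $E,T,E^{-1},T^{-1}$ adds $[A=0](\varepsilon(c)-\varepsilon(c+1))$ to $B$. The second factor equals $1,-2,1$ for $c=-1,0,1$, and $0$ otherwise. Before and after this sequence, replace every $b_i$ by $q-1-b_i$ if $c=0$. This reverses the sign for $c=0$. We have thus added $[A=0]f(c)$ to $B$, where $f(0)=2$, $f(\pm1)=1$, and $f(c)=0$ otherwise.

Exchanging the roles of $A$ and $B$, and replacing $T$ by $c\mapsto c+1$, we can likewise add $f(c)$ to $A$. So $O(k)$ gates compute
$$(c,A,B)\mapsto\bigl(c+1,\ A+f(c),\ B+[A=0]f(c)\bigr).$$
In $q$ steps, $c$ returns to its value and $A$ increases by $4$. As $4$ is coprime to $q$, the map is cyclic on the pairs $(c,A)$. During one round through these pairs $B$ increases by $4$, so the whole map is cyclic. ∎

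**Theorem 7.** *For odd $q$ we have $\log_q n<g_q(n)\le\log_q n+O(1)$.*

*Proof.* The lower bound is Proposition 1. Let $C$ be such that Lemma 6 uses at most $Ck$ gates. Choose $\ell=\log_q n+O(1)$ with $q^{\ell-3}\ge Cn$ and $n-\ell$ odd. Gates have routings of cost $4$ by Lemma 3, so Theorem 5 gives $g_q(n)\le\ell+4$. ∎

### 4.2 Binary Codes That Omit Few Words

Chakraborty et al. [7] use primitive polynomials to list at least $2^n-20n$ binary words with $\log_2 n+6$ reads and two writes. Theorem 5 removes the second write, at the price of larger constants.

**Theorem 8.** *There is a cycle of $2^n-O(n)$ distinct binary words of length $n$ whose successor function reads $\log_2 n+O(1)$ bits and writes one bit.*

*Proof.* Let $p$ be a primitive polynomial of degree $N$ over $\mathbb F_2$. Multiplication by $X$ modulo $p$ fixes $0$ and permutes all other residues cyclically. It is a cyclic shift followed by fewer than $N$ additions of one bit to another, hence a product of $O(N)$ gates.

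Apply Theorem 5 with $\ell=\log_2 n+O(1)$ and $N=n-\ell$. We obtain two cycles. The one that corresponds to $0$ contains at most $11$ words in each of the $2^{\ell-3}=O(n)$ phases. ∎

## 5 Codes over Alphabets of Even Size

From now on $q$ is even. Then every cyclic permutation of $\Sigma^N$ is odd, while every gate is even for $N\ge5$. We first show that a single odd slice is all that is missing, and then construct it.

### 5.1 Reduction to Counting Cycles

Gates are known to generate the even permutations (see [8] for $q=2$). We need a quantitative form, which we derive with Barrington's commutator argument [3].

**Lemma 9.** *Let $N\ge3$. An even permutation of $\Sigma^N$ that is a product of $t$ swaps is a product of $O(tN^4)$ gates.*

*Proof.* Let $K$ be a set of three positions, $\gamma$ a $3$-cycle on $\Sigma^K$, and $P$ a conjunction that prescribes symbols at $k$ other positions. We claim that applying $\gamma$ whenever $P$ holds takes $O(k^2+1)$ gates. For $k\le1$ only four positions are involved.

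For larger $k$, note that the commutator of two $3$-cycles with exactly one common point is a $3$-cycle. Since $|\Sigma^K|\ge5$ and all $3$-cycles are conjugate, we can write $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$ with $3$-cycles $\alpha,\beta$. Control $\alpha^{\pm1}$ by one half of $P$ and $\beta^{\pm1}$ by the other half. The recursion gives the claim, which then holds for every even permutation $\gamma$ of $\Sigma^K$.

Suppose a swap neither changes nor controls some position. Choose $K$ to contain this position and the exchanged one. On $\Sigma^K$ the swap consists of $q$ or $q^2$ transpositions, which is an even number. So the swap is even and takes $O(N^2)$ gates. Every other swap is a transposition of two adjacent words.

Consider the graph of adjacent words, and write $\tau_e$ for the transposition along an edge $e$. If two distinct edges $e,e'$ share an endpoint, then $\tau_e\tau_{e'}$ is a $3$-cycle on words that agree outside two positions. By the claim it takes $O(N^2)$ gates. Any two edges are joined by a sequence of $O(N)$ edges in which consecutive ones share an endpoint. By telescoping, $\tau_e\tau_{e'}$ takes $O(N^3)$ gates for all $e,e'$. An arbitrary transposition is a product of an odd number, less than $2N$, of the $\tau_e$. Hence any product of two transpositions takes $O(N^4)$ gates.

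In the given product, move all transpositions to the right using $\tau g=g(g^{-1}\tau g)$. They remain transpositions and their number is even, so we can treat them in pairs. ∎

**Definition 10** [cycle system]. A *cycle system* on $m$ variables consists of a finite loopless directed graph $G$ and, for each $x\in\{0,1\}^m$, a subgraph $G_x$ that is a possibly empty union of vertex-disjoint directed cycles.

- It has *cost* $d$ if, for each vertex $v$, a decision tree of depth at most $d$ on $x$ determines the arc of $G_x$ that leaves $v$, or that there is none.
- It is *odd* if the total number of cycles in all the graphs $G_x$ is odd.

**Theorem 11.** *If there is an odd cycle system of cost $d$ on $m$ variables, then $g_q(n)\le\frac dm\,n+O(\log n)$. The implied constant depends on the system.*

*Proof.* Subdivide every arc, letting the new vertex use the decision tree of the arc's tail. We may thus assume that $G$ has no two opposite arcs. Let $G$ have $c$ vertices, and identify each vertex $v$ with a unit vector $e_v\in\{0,1\}^c$.

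For each arc $uv$ of $G_x$, let $\varphi_x$ map $e_u$ to $e_u+e_v$, and $e_u+e_v$ to $e_v$. All other words are fixed. The decision tree of $u$ determines the image of $e_u$, and also that of $e_u+e_v$ if $uv$ is an arc of $G$. Each cycle of $G_x$ becomes a cycle of even length, so
$$\prod_{x\in\{0,1\}^m}\operatorname{sign}(\varphi_x)=-1 .$$

Let $N$ be large. Divide the last $N-c-1$ positions of $\Sigma^N$ into $m$ blocks of sizes $N/m+O(1)$, and let $x_i=1$ if block $i$ contains only zeros. Lemma 4, applied to these $\varphi_x$, gives a permutation $\psi$ of $\Sigma^N$ with a routing of cost $dN/m+O(1)$. A block of size $b$ has one assignment with $x_i=1$ and $q^b-1$ with $x_i=0$. Both numbers are odd, so each $x$ arises from an odd number of assignments. Therefore $\psi$ is odd.

Moreover, $\psi$ is a product of $N^{O(1)}$ swaps. To see this, classify the assignments by the position and value of the first nonzero symbol in each block, if there is one. This gives at most $(qN)^m$ classes, each described by prescribing symbols. On each class, $\psi$ applies one fixed permutation to the first $c+1$ symbols, which takes $O(1)$ swaps.

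Let $\kappa$ add $1$ to an $N$-digit number modulo $q^N$. It is cyclic, hence odd, and it is a product of $(q-1)N$ swaps. By Lemma 9, the even permutation $\kappa\psi^{-1}$ is a product of $N^{O(1)}$ gates. So $\kappa$ is the product of $\psi$ and polynomially many gates. Now apply Theorem 5 with $\ell=O(\log n)$ and $N=n-\ell$. ∎

Our cycle system will contain a ring of vertices that closes to a cycle for an odd number of inputs. For other inputs a part of the ring forms a path, which we close through a special vertex, the *hub*. The hub has to be entered exactly once on every input. To keep this cheap, we must partition the inputs without such a path into large subcubes. The next two subsections provide the ring and the partition.

### 5.2 Separable Pairs of Point Sets

Let $\Omega$ be a set of $w\ge3$ points in the plane in *general position*: no three are collinear, and no two of the lines through two of them are parallel. An input is a pair $(S,T)$ of subsets of $\Omega$, encoded by $2w$ Boolean variables. It is *separable* if $S$ and $T$ are both nonempty and their convex hulls are disjoint.

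The directions orthogonal to lines through two points cut the unit circle into open *sectors*, which we index cyclically. All directions $u$ in sector $i$ induce the same order $<_i$ on $\Omega$, by the value of $\langle u,\cdot\rangle$. Consecutive orders differ by exchanging two neighbouring points. Let $M_i$ be the statement that every point of $T$ strictly precedes every point of $S$ in $<_i$.

**Lemma 12.**

1. *If $S$ or $T$ is empty, all $M_i$ hold. If $(S,T)$ is separable, the indices $i$ for which $M_i$ holds form a nonempty proper cyclic interval. In all other cases no $M_i$ holds.*
2. *For each $i$, one decision tree of depth at most $w+3$ computes $M_{i-1}$, $M_i$ and $M_{i+1}$.*
3. *The separable pairs can be partitioned into subcubes that fix at most $w+3$ variables. On each of them the first index of the interval is constant, and some point is forced to lie in $S$.*

*Proof.* The first statement is clear if $S$ or $T$ is empty. Otherwise consider the vectors $u$ with $\langle u,p'\rangle<\langle u,p\rangle$ for all $p'\in T$ and $p\in S$. They form an open convex cone that contains no two opposite vectors, and this cone is nonempty exactly if the pair is separable. Sector $i$ lies in the cone if $M_i$ holds, and is disjoint from it otherwise. This proves the first statement.

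For the second, let $p_1,\dots,p_w$ be the points in the order $<_i$.

- Test $p_1,p_2,\dots$ for membership in $S$ until the first $p_j\in S$ is found. If there is none, all three statements hold.
- Test whether $p_{j+1}\in S$.
- Test $p_{j-1},\dots,p_w$ for membership in $T$.

Indices outside $1,\dots,w$ are skipped. At most $w+3$ variables are read. In each of the three orders, the least point of $S$ is now known, since it is $p_j$ or $p_{j+1}$. The points $p_1,\dots,p_{j-2}$ precede it. So the three statements are determined.

For the third, take for every $i$ those leaves of this tree at which $M_i$ holds and $M_{i-1}$ fails. By the first statement they partition the separable pairs. At each of them a point $p_j\in S$ has been found. ∎

### 5.3 Non-Separable Pairs

Once a point of $S$ is known, separability is a linear program in two variables. We partition its infeasible instances according to an optimal solution, much as for violator spaces [5].

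**Lemma 13.** *Let $\mathcal S$ be a subcube of sets $S\subseteq\Omega$ that has dimension $k$ and forces some point $a$ to lie in $S$. The non-separable pairs $(S,T)$ with $S\in\mathcal S$ can be partitioned into subcubes of dimension at least $k-2$.*

*Proof.* The pairs with $T=\emptyset$ form a subcube of dimension $k$. It remains to partition the pairs whose convex hulls meet.

Let $\mathcal F$ be the compact convex set of affine functions $f$ on the plane with $f(a)=1$ and gradient of norm at most $R$. With the variable "$p\in S$" we associate the constraint $f(p)\ge\eta$, and with "$p\in T$" the constraint $f(p)\le-\eta$. An input is *feasible* if some $f\in\mathcal F$ satisfies the constraints of all variables set to $1$. There are finitely many inputs. So for large $R$ and small $\eta>0$, an input with $S\in\mathcal S$ is infeasible exactly if the two hulls meet.

We also take $\eta$ so small that every $f\in\mathcal F$ satisfies $|f(p)|\le\eta$ for at most two points $p\in\Omega$. This is possible because a single such point forces the gradient to have norm at least $(1-\eta)/\operatorname{diam}\Omega$. All such points then lie in a strip of width $O(\eta)$, and no three points of $\Omega$ are collinear.

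Number the free variables of $\mathcal S\times2^\Omega$ as $x_1,x_2,\dots$. Let $K_j(x)\subseteq\mathcal F$ be defined by the constraints of the points forced into $S$ and of those $x_i$ with $i<j$ that equal $1$. Note that $K_1(x)$ contains the constant function $1$. For an infeasible input $x$, let $e$ be the least index with $K_{e+1}(x)=\emptyset$. Then $x_e=1$, and $K_e(x)$ is nonempty, compact and convex.

Let $f$ be the *best* element of $K_e(x)$: the one that violates the constraint of $x_e$ by the least amount, with ties broken lexicographically by the gradient. Define $C(x)$ to be the subcube of all $y\in\mathcal S\times2^\Omega$ such that

- $y_e=1$,
- $y_j=x_j$ for each $j<e$ whose constraint $f$ does not satisfy strictly.

Let $y\in C(x)$. Then $f\in K_e(y)$. Suppose that $K_e(y)$ contains a better element $f'$. All points of the segment from $f$ to $f'$, other than $f$, are then better than $f$. Those close to $f$ belong to $K_e(x)$, because each constraint of $K_e(x)$ either holds strictly at $f$ or is also a constraint of $K_e(y)$. This contradicts the choice of $f$.

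So $f$ is also best in $K_e(y)$. Hence $y$ is infeasible, with the same $e$ and $f$, and $C(y)=C(x)$. The sets $C(x)$ therefore partition the infeasible inputs.

Every variable $x_j$ whose constraint $f$ satisfies strictly is free in $C(x)$. Consider one of the $k$ points $p$ that are free in $\mathcal S$. If $f(p)>\eta$, then "$p\in S$" is free, and if $f(p)<-\eta$, then "$p\in T$" is free. At most two points fall under neither case. ∎

We now choose $\Omega$. Let $k\ge3$ and start with the vertices of a regular $(2k+1)$-gon, indexed cyclically. These are the *outer* points. A set of outer points is *narrow* if it is contained in $k+1$ consecutive ones, and *wide* otherwise.

A closed half-plane whose boundary passes through the centre contains at most $k+1$ vertices, and these are consecutive. So every wide set has the centre in the interior of its convex hull. We add $k$ *inner* points close to the centre and perturb all points slightly. This gives a set $\Omega$ of $w=3k+1$ points in general position such that
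$$\text{the convex hull of every wide set contains all inner points.}\tag{2}$$

**Lemma 14.** *For this set $\Omega$, the non-separable pairs can be partitioned into subcubes of dimension at least $k-3$.*

*Proof.* We distinguish four cases according to $S$.

*Case 1: $S=\emptyset$.* These pairs form a subcube of dimension $w$.

*Case 2: $S$ contains an inner point.* Classify these sets by their first inner point in some fixed order. Each class is a subcube with a forced point, and all outer points are free in it. Apply Lemma 13.

*Case 3: $S$ is a nonempty narrow set of outer points.* There is an outer point $v$ with $v\in S\subseteq\{v,\dots,v+k\}$. It is unique, since two distinct points cannot each be at most $k$ steps after the other on a cycle of length $2k+1$. For each $v$ we get a subcube of dimension $k$ with a forced point. Apply Lemma 13.

*Case 4: $S$ is a wide set of outer points.* Split $T$ into its outer part $T_{\mathrm o}$ and its inner part $T_{\mathrm i}$. By (2), the pair $(S,T)$ is non-separable exactly if $T_{\mathrm i}\ne\emptyset$ or $(S,T_{\mathrm o})$ is non-separable. For each non-separable $(S,T_{\mathrm o})$ we let $T_{\mathrm i}$ vary freely, which gives a subcube of dimension $k$.

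It remains to partition, for each fixed $T_{\mathrm i}\neq\emptyset$, the separable pairs $(S,T_{\mathrm o})$ with $S$ wide. Apply Lemma 12(3) to the outer points alone. It partitions all separable pairs $(S,T_{\mathrm o})$ into subcubes of dimension at least
$$2(2k+1)-(2k+4)=2k-2,$$
each with a point forced into $S$.

In one such subcube, number the outer points $-k,\dots,k$ so that the forced point is $0$. Test $k,k-1,\dots,1$ for membership in $S$ until the first member $j$ is found, and put $j=0$ if there is none. Then $S$ is narrow exactly if it contains none of the $j$ points $-k,\dots,j-k-1$. So at most $k+1$ tests decide whether $S$ is wide. The outcomes with $S$ wide form subcubes of dimension at least $2k-2-(k+1)=k-3$. ∎

### 5.4 An Odd Cycle System

**Theorem 15.** *For every $k\ge3$ there is an odd cycle system of cost $5k+5$ on $8k+3$ variables.*

*Proof.* The input consists of $x=(S,T)$, which has $2w=6k+2$ variables, and of $z\in\{0,1\}^{2k+1}$. Let $\chi$ be the conjunction of the variables of $z$.

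Lemmas 12(3) and 14 together partition the inputs $x$ into subcubes, which we call *cells*. A cell of separable pairs fixes at most $3k+4$ variables, and every other cell fixes at most $5k+5$. The graph has a hub $h$, a vertex $v_C$ for each cell $C$, a ring vertex $r_i$ for each sector, and further vertices introduced below.

*From the hub to the cell.* The hub cannot afford to find the cell that contains $x$. We connect it to this cell by an involution argument in the style of Garsia and Milne [13].

Let $I_C$ and $O_C$ be the sets of variables that $C$ fixes to $1$ and to $0$. Since the cells form a partition,
$$1=\sum_C[x\in C]=\sum_C\ \sum_{A\subseteq O_C}(-1)^{|A|}\prod_{j\in I_C\cup A}x_j .$$
Introduce a vertex for each *term* $(C,A)$ of this sum. A term is *positive* or *negative* according to its sign, and *present* if its monomial equals $1$ on $x$.

Multilinear representations are unique. So each nonconstant monomial occurs equally often with both signs, and the constant monomial occurs once more with positive sign. We regard $h$ as an additional negative term with constant monomial. We can then fix a bijection $\theta$ from the negative to the positive terms that preserves monomials. We use the following arcs.

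- Each present negative term $t$, including $h$, points to $\theta(t)$.
- For a present positive term $(C,A)$, let $B$ be the set of variables in $O_C$ that equal $1$. If $B\ne\emptyset$, the term points to $(C,A\mathbin\triangle\{\min B\})$. If $B=\emptyset$, it points to $v_C$.

If some variable of $I_C$ is $0$, no term of $C$ is present. Otherwise the present terms of $C$ are those with $A\subseteq B$. For $B\neq\emptyset$ the second rule maps the positive ones bijectively to the negative ones. For $B=\emptyset$ we have $x\in C$, and only $(C,\emptyset)$ is present.

Hence every present term other than $h$ has one incoming and one outgoing arc. The arcs so far form a path from $h$ to the vertex of the cell containing $x$, together with some number $\gamma(x)$ of cycles, all vertex-disjoint. The hub reads nothing, and a term of $C$ reads only variables fixed by $C$.

*From the cell to the hub.* We add the following arcs.

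- If $C$ is a cell of non-separable pairs and $x\in C$, then $v_C$ points to $h$.
- Let $C$ be a cell of separable pairs whose interval starts at $i$, and let $x\in C$. Then $v_C$ points to $h$ if $\chi=0$, and to $r_i$ if $\chi=1$.
- If $\chi=1$ and $M_i$ holds, then $r_i$ points to $r_{i+1}$ if $M_{i+1}$ holds, and to $h$ otherwise.

The first rule reads at most $5k+5$ variables. By Lemma 12, the other two read at most $(3k+4)+(2k+1)=5k+5$. Let $G$ consist of all arcs that are used for some input.

*Counting cycles.* We apply Lemma 12(1).

- If $\chi=0$, the path from the hub is closed directly and the ring is unused.
- The same happens if $\chi=1$ and the hulls of $S$ and $T$ meet.
- If $\chi=1$ and $(S,T)$ is separable, the path continues through the ring vertices of the interval and then returns to the hub.
- If $\chi=1$ and $S$ or $T$ is empty, the path is closed directly, and the ring forms one additional cycle.

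We have therefore defined a cycle system. On input $(x,z)$ it has $1+\gamma(x)$ cycles, and one more in the last case. That case occurs for exactly $2^{w+1}-1$ inputs. The total number of cycles is
$$2^{2k+1}\sum_x\bigl(1+\gamma(x)\bigr)+2^{w+1}-1,$$
which is odd. ∎

Since $(5k+5)/(8k+3)$ tends to $5/8$, Theorems 11 and 15 give our main result.

**Theorem 16.** *For even $q$ we have $g_q(n)\le(5/8+o(1))\,n$.*

For $q=2$ and large $n$ this contradicts Fredman's conjecture. A cyclic Gray code is in particular a counter without redundancy, so Raskin's conjecture fails as well.

| Words listed | Earlier construction | This paper (one write) | Known lower bound on reads |
|---|---|---|---|
| all, $q=2$ | $n$ reads, one write; $n-1$ reads, three writes [6] | $(5/8+o(1))n$ reads | $\lfloor n/2\rfloor$ [18] |
| all, $q$ odd | $O(\log n)$ reads, two writes [7] | $\log_q n+O(1)$ reads | $\log_q n$ [11, 12] |
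| all but $O(n)$, $q=2$ | $\log_2 n+6$ reads, two writes [7] | $\log_2 n+O(1)$ reads | $\Omega(\log n)$ [11, 12] |

**Table 1.** Worst-case cost of computing the successor.

## 6 Conclusion

Over odd alphabets, the restriction to one write per step costs at most a constant number of additional reads. Over even alphabets, a Gray code can leave a constant fraction of the word unread in every step.

The main remaining question is the value of this fraction. We do not know whether binary Gray codes can attain Raskin's lower bound up to $o(n)$. By Theorem 11 it would suffice to find odd cycle systems whose cost approaches half the number of variables. The ring of Section 5.2 already has this cost. Our loss comes from Lemma 14, whose subcubes leave only about one sixth of the variables free, and the variables $z$ serve to balance the two costs. Separation problems in higher dimension may admit better partitions.

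We have also not tried to optimize constants, and we do not know the smallest $n$ with $g_2(n)<n$.
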